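# Short proofs of the Chatterjee–Meckes normal approximation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Meckes proved that every rank $k$ projection of Haar measure on $O(n)$ or $U(n)$ is within $O(k/n)$ of a Gaussian in Wasserstein distance. We prove this by applying the second derivative test to an optimal coupling. The proof uses no Stein equation, no smoothing and no Weingarten formulas. It gives their orthogonal constant and a better unitary constant, both in the stronger distance $W_2$. We also derive their three abstract theorems on exchangeable pairs, with the original constants, from one short computation.

## 1. Results and previous work

Throughout, $\|\cdot\|$ is the Hilbert–Schmidt norm and $Z$ is a standard Gaussian vector. In $\mathbb C^k$, "standard" means real covariance $\frac12I_{2k}$. We write $M_1(g)$ and $M_2(g)$ for the Lipschitz constants of $g$ and $\nabla g$. Set
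$$d_W(X,Y)=\sup_{M_1(g)\le1}|\mathbb Eg(X)-\mathbb Eg(Y)|,\qquad W_2(X,Y)^2=\inf\mathbb E|X-Y|^2,$$
where the infimum is over couplings. By Cauchy–Schwarz, $d_W\le W_2$.

The main results of [1] are a theorem on Haar measure and the abstract theorems built to prove it. We prove both, independently of each other. Theorem numbers for [1] refer to its arXiv version.

**Theorem 1** (contains [1, Theorems 11–13]). *Let $M$ be Haar distributed on $O(n)$ with $n\ge2$, or on $U(n)$. Let $A_1,\dots,A_k$ be real, respectively complex, $n\times n$ matrices with $\operatorname{Tr}(A_iA_j^*)=n\delta_{ij}$. Put $X=(\operatorname{Tr}(A_iM))_{i\le k}$. Then*
$$W_2(X,Z)\le\frac{\sqrt2\,k}{n-1}\quad\text{for }O(n),\qquad W_2(X,Z)\le\frac{\sqrt2\,k}{n}\quad\text{for }U(n).$$
*More generally, let $B_1,\dots,B_k$ be linearly independent real matrices and $C=(\frac1n\operatorname{Tr}(B_iB_j^T))_{i,j}$. Then, for $O(n)$,*
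$$W_2\big((\operatorname{Tr}(B_iM))_{i\le k},\,C^{1/2}Z\big)\le\frac{k\sqrt{2\|C\|_{op}}}{n-1}.$$

In the next theorem $\sigma$ and $\lambda$ are positive, $X$ is integrable and $X'-X$ is square integrable, as is implicit in [1]. The matrices $F,\Gamma,\Lambda$ are random.

**Theorem 2** ([1, Theorems 4 and 5, Corollary 6]). *Let $X,X'\in\mathbb R^k$ have the same law, and put $\Delta=X'-X$.*

**(a)** *Suppose that*
$$\frac1\lambda\mathbb E[\Delta\mid X]=-X,\qquad \frac1{2\lambda}\mathbb E[\Delta\Delta^T\mid X]=\sigma^2I+\mathbb E[F\mid X].\tag{1}$$
*Then, for $g\in C^2$ with $M_1(g),M_2(g)<\infty$,*
$$|\mathbb Eg(X)-\mathbb Eg(\sigma Z)|\le\frac{M_1(g)}\sigma\mathbb E\|F\|+\frac{\sqrt{2\pi}\,M_2(g)}{24\sigma\lambda}\mathbb E|\Delta|^3.$$

**(b)** *Let $X'$ and $\lambda$ depend on $\epsilon$. Suppose that, as $\epsilon\to0$, the left sides in (1) converge in $L^1$ to the right sides, and that $\lambda^{-1}\mathbb E[|\Delta|^2\mathbf 1_{|\Delta|^2>\rho}]\to0$ for every $\rho>0$. Then*
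$$d_W(X,\sigma Z)\le\sigma^{-1}\mathbb E\|F\|.$$

**(c)** *In (b), let the vectors lie in $\mathbb C^k$, and replace the second limit in (1) by the $L^1$ limits*
$$\frac1{2\lambda}\mathbb E[\Delta\Delta^*\mid X]\to I+\mathbb E[\Gamma\mid X],\qquad\frac1{2\lambda}\mathbb E[\Delta\Delta^T\mid X]\to\mathbb E[\Lambda\mid X].$$
*Then $d_W(X,Z)\le\mathbb E\|\Gamma\|+\mathbb E\|\Lambda\|$.*

### Previous proofs

Chatterjee and Meckes prove Theorem 1 for $d_W$. Their unitary constant is $3$ for $n\ge4$, and asymptotically $\sqrt2$. Their proof has four stages:

1. Solve the multivariate Stein equation.
2. Bound the second and third derivatives of the solution.
3. Deduce Theorem 2(b) and (c).
4. Verify the hypotheses and bound the errors with the general formulas for fourth moments of Haar entries (the Weingarten formulas).

Reinert and Röllin [4] and Meckes [3] extended the abstract theorems by the same method. Fulman and Röllin [5] and Du [6] build the pairs from the heat kernel or Brownian motion, and still rely on the Stein equation. Röllin [9] works with Gaussian interpolation directly, for test functions with three derivatives.

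Ledoux, Nourdin and Peccati [7, Proposition 3.1] proved that $W_2(X,Z)^2\le\mathbb E\|\tau-I\|^2$ for any Stein kernel $\tau$ of $X$. Bonis [8] extended their method to pairs. Combined with the computations of [1], this inequality already yields the rate $k/n$ in $W_2$. Its proof uses the Otto–Villani estimate and bounds on Fisher information along the Ornstein–Uhlenbeck semigroup.

### What is new

The main contribution is the proof of Theorem 1.

- **Stages 1–3 are replaced by the second derivative test** (Lemma 3). We move both ends of an optimal coupling without changing their laws, and observe that the cost cannot decrease.
- **The moment formulas of stage 4 are replaced by a symmetry argument** (Lemma 4). Polarization reduces the problem to a single matrix $A$. The required bound then says that the squared column lengths of $AM$, whose sum is constant, are nonpositively correlated. The same argument handles both groups.

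Lemma 3 is a static relative of synchronous coupling for diffusions (see [10]). The use of $W_2$ contraction for Gaussian limits goes back at least to Tanaka [11]. Here no stochastic differential equation is solved, so no regularity of coefficients is needed. The Gaussian direction of rotation is the infinitesimal form of the perturbations in [5, 6]. The diagonalization and expansion that begin Lemma 4 follow Meckes [2].

Our proof of Theorem 2 is a compression of the classical argument rather than a new mechanism. It uses Gaussian interpolation as in [9] and Gaussian integration by parts as in [1, 7]. It needs no Stein solution and no third derivative, and one inequality gives all three parts.

## 2. Proof of Theorem 1

### The second derivative test

**Lemma 3.** *Let $M$ be Haar distributed on $O(n)$ or $U(n)$, and let $L$ be a real-linear map from matrices to $\mathbb R^d$. Let $S$ be a centered Gaussian matrix over the same field as $M$, independent of $M$, with $S^*=-S$ and $\mathbb ES^2=-I$. Put*
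$$V=L(SM),\qquad\tau=\mathbb E[VV^T\mid M].$$
*Then*
$$W_2(L(M),Z)^2\le\mathbb E\|\tau^{1/2}-I\|^2\le\mathbb E\|\tau-I\|^2.$$

*Proof.* Couple $M$ and $Z$ so as to minimize $\mathbb E|L(M)-Z|^2$. A minimizer exists because the set of couplings is weakly compact and the cost is lower semicontinuous. Take $S$ independent of $(M,Z)$.

Given $(M,Z)$, the vector $V$ is centered Gaussian with covariance $\tau$. Hence $V=\tau^{1/2}\xi$ for a standard Gaussian $\xi$ independent of $(M,Z)$. Explicitly, take $\tau^{-1/2}V$ on the range of $\tau$, and add the projection of a fresh standard Gaussian onto $\ker\tau$.

For every $t$, the matrix $e^{tS}M$ is Haar distributed and $Z\cos t+\xi\sin t$ is standard Gaussian. So, with
$$D(t)=L(e^{tS}M)-(Z\cos t+\xi\sin t),$$
the function $\varphi(t)=\mathbb E|D(t)|^2$ has a minimum at $0$. We may differentiate twice under the expectation, since $D,D',D''$ are bounded uniformly in $t$ by a constant times $1+\|S\|^2+|Z|+|\xi|$. We have
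$$D'(0)=(\tau^{1/2}-I)\xi,\qquad D''(0)=L(S^2M)+Z.$$
Since $\mathbb ES^2=-I$, it follows that $\mathbb E[D''(0)\mid M,Z]=-D(0)$. Therefore
$$0\le\tfrac12\varphi''(0)=\mathbb E|D'(0)|^2+\mathbb E\langle D(0),D''(0)\rangle=\mathbb E\|\tau^{1/2}-I\|^2-\mathbb E|L(M)-Z|^2.$$
This is the first inequality. The second follows by applying $|\sqrt x-1|\le|x-1|$ to the eigenvalues of $\tau$. ∎

### One scalar estimate

**Lemma 4.** *Let $A$ be a matrix over the same field as $M$ with $\|A\|^2=n$, and put $T=\operatorname{Tr}(AMAM)$. Then $\mathbb E(T-1)^2\le2$ for $O(n)$, and $\mathbb E(\operatorname{Re}T)^2\le1$ for $U(n)$.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. By the singular value decomposition and the invariance of Haar measure, we may take $A=\operatorname{diag}(a_1,\dots,a_n)$ with $a_p\ge0$. Put $\kappa=3$ for $O(n)$ and $\kappa=2$ for $U(n)$. Expand
$$\mathbb E|T|^2=\sum_{p,q,r,s}a_pa_qa_ra_s\,\mathbb E\big[m_{pq}m_{qp}\overline{m_{rs}m_{sr}}\big].$$
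Multiplying a row of $M$ by a scalar of modulus one preserves the law of $M$. So a term vanishes unless its indices follow one of $\kappa$ patterns:
$$(r,s)=(p,q),\qquad(r,s)=(q,p),\qquad\text{or, for }O(n)\text{ only,}\quad p=q,\ r=s.$$

If two distinct indices occur, each pattern gives the product of the squared moduli of two entries in different rows and different columns. By permuting columns, we may place these entries in columns 1 and 2.

If all four indices equal $p$, we get $\mathbb E|m_{pp}|^4=\kappa\,\mathbb E|m_{p1}|^2|m_{p2}|^2$. Indeed, this relation holds for the coordinates of a standard Gaussian vector, and such a vector has the law of a row of $M$ times an independent length.

Adding the terms gives
$$\mathbb E|T|^2=\kappa\sum_{p,q}a_p^2a_q^2\,\mathbb E|m_{p1}|^2|m_{q2}|^2=\kappa\,\mathbb E[N_1N_2],\qquad N_j=|AMe_j|^2.$$
The $N_j$ are exchangeable and sum to $\|AM\|^2=n$. Hence $\mathbb EN_1=1$ and
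$$n=\mathbb EN_1^2+(n-1)\mathbb E[N_1N_2]\ge1+(n-1)\mathbb E[N_1N_2].$$
Thus $\mathbb E|T|^2\le\kappa$.

For $O(n)$, sign changes of rows give $\mathbb ET=\sum_pa_p^2\,\mathbb Em_{pp}^2=1$, so $\mathbb E(T-1)^2\le2$. For $U(n)$, replacing $M$ by $e^{i\pi/4}M$ turns $T$ into $iT$, so $\mathbb E(\operatorname{Re}T)^2=\frac12\mathbb E|T|^2\le1$. ∎

### Conclusion of the proof

In the setting of Lemma 3, suppose that $Q(\theta)=\theta^T(\tau-I)\theta$ has $L^2$ norm at most $b$ for every fixed unit vector $\theta\in\mathbb R^d$. The diagonal entries of $\tau-I$ are $Q(e_i)$, and the others are
$$\tfrac12Q\Big(\frac{e_i+e_j}{\sqrt2}\Big)-\tfrac12Q\Big(\frac{e_i-e_j}{\sqrt2}\Big).$$
So every entry has $L^2$ norm at most $b$, and Lemma 3 gives
$$W_2(L(M),Z)\le d\,b.\tag{2}$$

Let $G$ be a real or complex $n\times n$ matrix, independent of $M$, whose real coordinates are independent $N(0,1)$ variables. Then $\mathbb E(G-G^*)^2$ equals $-2(n-1)I$ in the real case and $-4nI$ in the complex case. For a fixed matrix $B$,
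$$\operatorname{Var}\operatorname{Re}\operatorname{Tr}\big(B(G-G^*)\big)=\|B^*-B\|^2=2\|B\|^2-2\operatorname{Re}\operatorname{Tr}(B^2).\tag{3}$$

*Orthogonal group.* Take $S=(G-G^T)/\sqrt{2(n-1)}$ and $L(M)=X$. For a unit vector $\theta$ we have $\langle\theta,L(M)\rangle=\operatorname{Tr}(AM)$, where $A=\sum_i\theta_iA_i$ and $\|A\|^2=n$. By (3) with $B=MA$,
$$Q(\theta)=\frac{n-T}{n-1}-1=\frac{1-T}{n-1}.$$
By Lemma 4, (2) applies with $d=k$ and $b=\sqrt2/(n-1)$.

*Unitary group.* Take $S=(G-G^*)/(2\sqrt n)$ and $L(M)=\sqrt2X\in\mathbb C^k=\mathbb R^{2k}$. For a unit vector $\theta\in\mathbb C^k$, the real inner product of $\theta$ and $L(M)$ is $\sqrt2\operatorname{Re}\operatorname{Tr}(AM)$, where $A=\sum_i\bar\theta_iA_i$ and $\|A\|^2=n$. By (3),
$$Q(\theta)=-\frac{\operatorname{Re}T}{n}.$$
By Lemma 4, (2) applies with $d=2k$ and $b=1/n$. Dividing by $\sqrt2$ gives $W_2(X,Z)\le\sqrt2\,k/n$.

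*General covariance.* The matrices $A_i=\sum_j(C^{-1/2})_{ij}B_j$ satisfy $\operatorname{Tr}(A_iA_j^T)=n\delta_{ij}$, and $(\operatorname{Tr}(B_iM))_i=C^{1/2}X$. Applying $C^{1/2}$ multiplies $W_2$ by at most $\|C\|_{op}^{1/2}$. ∎

## 3. Proof of Theorem 2

**Proposition 5.** *Let $X,X'\in\mathbb R^k$ be integrable and have the same law, with $\Delta=X'-X$ square integrable. For $\lambda>0$ put*
$$R=X+\frac1\lambda\mathbb E[\Delta\mid X],\qquad H=\frac1{2\lambda}\mathbb E[\Delta\Delta^T\mid X]-I.$$
*If $g\in C^2$ has finite $M_1=M_1(g)$ and $M_2=M_2(g)$, then*
$$|\mathbb Eg(X)-\mathbb Eg(Z)|\le M_1\big(\mathbb E|R|+\mathbb E\|H\|\big)+\frac1\lambda\mathbb E\Big[|\Delta|^2\min\Big\{M_1,\frac{\sqrt{2\pi}}{24}M_2|\Delta|\Big\}\Big].\tag{4}$$

*Proof.* Take $Z$ independent of $(X,X')$. For $0<t<\pi/2$ write $c=\cos t$, $s=\sin t$ and $Y=cX+sZ$. Let $\partial_\Delta$ denote the derivative along the vector $\Delta$. Since $Y+c\Delta$ has the same law as $Y$, Taylor's formula gives
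$$\begin{aligned}
0&=\frac{s}{c\lambda}\mathbb E[g(Y+c\Delta)-g(Y)]\\
&=\frac s\lambda\mathbb E\,\partial_\Delta g(Y)+\frac c\lambda\int_0^1(1-u)\,\mathbb E\big[s\,\partial_\Delta^2g(Y+uc\Delta)\big]\,du\\
&=\frac s\lambda\mathbb E\,\partial_\Delta g(Y)+\frac c\lambda\int_0^1(1-u)\,\mathbb E\big[\langle Z,\Delta\rangle\,\partial_\Delta g(Y+uc\Delta)\big]\,du.
\end{aligned}$$
The last step is integration by parts in $Z$, with $(X,X')$ fixed.

Replace $Y+uc\Delta$ by $Y$ in the last line, and call the error $r$. The replacement changes $\nabla g$ by at most $\min\{2M_1,ucM_2|\Delta|\}$, and the mean of $|\langle Z,\Delta\rangle|$ given $\Delta$ is $\sqrt{2/\pi}\,|\Delta|$. Hence
$$|r|\le\frac1\lambda\sqrt{\frac2\pi}\;\mathbb E\Big[|\Delta|^2\min\Big\{cM_1,\frac{c^2M_2|\Delta|}6\Big\}\Big].$$
After conditioning on $(X,Z)$, the identity reads
$$0=\mathbb E\big\langle s(R-X)+c(I+H)Z,\nabla g(Y)\big\rangle+r.$$
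Now $cZ-sX=dY/dt$, and $\mathbb E|HZ|\le\mathbb E\|H\|$ because $Z$ is independent of $H$. Therefore
$$\Big|\frac d{dt}\mathbb Eg(Y)\Big|\le M_1\big(s\,\mathbb E|R|+c\,\mathbb E\|H\|\big)+|r|.$$
Differentiation under the expectation is justified by the bound $M_1(|X|+|Z|)$. Integrating over $(0,\pi/2)$, where $\int s=\int c=1$ and $\int c^2=\pi/4$, gives (4). ∎

*Proof of Theorem 2.* In (a) and (b) we may assume $\sigma=1$, by replacing $X,X',F,g$ with $X/\sigma,\ X'/\sigma,\ F/\sigma^2,\ g(\sigma\,\cdot)$.

(a) Here $R=0$ and $H=\mathbb E[F\mid X]$. Apply (4) and Jensen's inequality.

(b) Here $R\to0$ and $H\to\mathbb E[F\mid X]$ in $L^1$. In particular, $\lambda^{-1}\mathbb E|\Delta|^2=2\,\mathbb E\operatorname{Tr}(I+H)$ stays bounded. The last term of (4) is at most
$$\frac{M_1}\lambda\mathbb E\big[|\Delta|^2\mathbf 1_{|\Delta|^2>\rho}\big]+\frac{M_2\sqrt\rho}\lambda\mathbb E|\Delta|^2.$$
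Letting $\epsilon\to0$ and then $\rho\to0$ gives $|\mathbb Eg(X)-\mathbb Eg(Z)|\le M_1\mathbb E\|F\|$. By mollification, every 1-Lipschitz function is a uniform limit of smooth 1-Lipschitz functions with finite $M_2$. This proves (b).

(c) Identify $\mathbb C^k$ with $\mathbb R^{2k}$. The real outer product of $\Delta$ with itself is the map
$$z\mapsto\Delta\operatorname{Re}(\Delta^*z)=\tfrac12(\Delta\Delta^*z+\Delta\Delta^T\bar z).$$
So (b) applies with $\sigma^2=\frac12$ and $Fz=\frac12(\Gamma z+\Lambda\bar z)$. The real Hilbert–Schmidt norms of $z\mapsto\Gamma z$ and $z\mapsto\Lambda\bar z$ are $\sqrt2\|\Gamma\|$ and $\sqrt2\|\Lambda\|$. Hence $\sigma^{-1}\|F\|\le\|\Gamma\|+\|\Lambda\|$. ∎
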